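\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\la{\langle}
\def\ra{\rangle}
\def\Tr{{\rm Tr}\,}
\def\TO{{\cal T}}
\def\eps{\varepsilon}
\def\up{\uparrow}
\def\dn{\downarrow}
\def\E{{\mathbb E}}
\begin{document}
\title{Ordered Phase and N\'eel Temperature of the Heisenberg Antiferromagnet to All Orders in $1/d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin $1/2$ isotropic Heisenberg antiferromagnet on the $d$-dimensional hypercubic lattice is studied at finite temperature. We prove that the expansion around the N\'eel saddle point, arranged in powers of $1/z=1/2d$, is asymptotic to all orders for the free energy, the staggered magnetization and the N\'eel temperature. The error bounds are uniform at low temperature and across the transition. In particular $4T_N/zJ=1-4/(3z)-20/(9z^2)+O(z^{-3})$. In the ordered phase the one-loop free energy of the Popov--Fedotov method is shown to be exact through order $1/z$, and its leading error is found in closed form.
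\end{abstract}

\section{Introduction}

The spin $1/2$ Heisenberg antiferromagnet (HAFM) is the basic model of magnetic order in Mott insulators. Proofs of N\'eel order for $d\ge3$ go back to \cite{DLS,KLS} (see \cite{BUrev}), and a computer-assisted proof for the ground state of the square lattice has recently been reported \cite{Chadha}. These results do not determine the thermodynamic functions, which are usually calculated by expanding around a mean field.

Azakov, Dilaver and \"Ozta\c{s} \cite{ADO} carried this expansion to one loop, using the fermionization of Popov and Fedotov \cite{PF}. Related calculations are found in \cite{DR,NT}. Formal expansions in the inverse coordination number $1/z$ have a longer history \cite{HC,FG,VLP,Harris,FL}. None of them comes with a bound on the remainder. The main obstacle is that the ordered phase has Goldstone modes, so the usual convergent cluster expansions do not apply.

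The closest rigorous results known to us are the following. Infrared bounds control the leading order at large $d$ for classical spins \cite{BC}. Expansions of critical points to all orders exist for self-avoiding walk and percolation, by the lace expansion \cite{HS,vdHS}. For quantum Heisenberg models, Bj\"ornberg and Ueltschi \cite{BU} obtained two terms of the critical temperature on regular trees and conjectured that they also hold on ${\mathbb Z}^d$.

Our purpose is to control every order of the expansion for the HAFM itself, at all temperatures including the critical region. We show that the free energy and the staggered magnetization are given by the truncated saddle point problem up to any prescribed power of $1/z$. We also show that the N\'eel temperature has a complete asymptotic series,
\begin{equation}
T_N=\frac{zJ}{4}\left(1-\frac{4}{3z}-\frac{20}{9z^2}+\cdots\right),\qquad z=2d .
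\label{TN}
\end{equation}
Its first two terms are those predicted in \cite{BU}.

The proof iterates exact equations of motion and bounds the remainder by a priori estimates, as is done with cumulant expansions for random matrices \cite{KKP}. The estimates come from Gaussian domination \cite{DLS}; for time-dependent fields compare \cite{Bj}. An additive error, however small, cannot exclude a tiny order parameter above the predicted $T_N$. We therefore prove that the error is proportional to the molecular field. This step uses the loop representation \cite{AN} and Newman's idea of deriving moment inequalities from the Lee--Yang property \cite{Newman}.

In Sec.~2 we define the series and state the result.

In Sec.~3 we bound the fluctuations and justify the leading order.

In Sec.~4 we treat corrections of arbitrary order.

In Sec.~5 we locate the N\'eel temperature and finish the proof.

In Sec.~6 we calculate the one-loop and two-loop terms. Sec.~7 contains concluding remarks.

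\section{The model and the expansion around the saddle point}

On a periodic cube of even side with $M$ sites, let
\[
H=J\sum_{\la xy\ra}{\bf S}_x\cdot{\bf S}_y-\eps\sum_x(-1)^xS^3_x,\qquad J=\lambda/z>0,
\]
where each bond is counted once. After a rotation of the odd sites by $\pi$ about the second axis,
\begin{equation}
H=-J\sum_{\la xy\ra}\sum_{a=1}^3g_aS_x^aS_y^a-\eps\sum_xS_x^3,\qquad (g_1,g_2,g_3)=(1,-1,1).
\label{H}
\end{equation}
We use this form from now on. Let $f(\eps)$ be the free energy per site at temperature $T=1/\beta$. The limit $M\to\infty$ is always taken at fixed $d$.

The Lee--Yang theorem of Suzuki and Fisher \cite{SF} applies when the ferromagnetic coupling of the third components dominates the absolute values of the other two, as in Eq.~(\ref{H}). It states that the partition function has no zeros for ${\rm Re}\,\eps\neq0$. Hence the staggered magnetization $m=-f'(\eps)$ is analytic for $\eps\ne0$. It is odd and nondecreasing. We put
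\[
m_s=m(0+),\qquad T_N=\sup\{T:m_s>0\},\qquad h=\eps+\lambda m .
\]

To define the series, take a finite graph with independent couplings and put
\begin{equation}
\Psi=\frac1\beta\ln\Tr\exp\beta\Big[h\sum_xS_x^3+\sum_{\la xy\ra}J_{xy}U_{xy}\Big],\qquad
U_{xy}=\sum_ag_au_x^au_y^a ,
\label{Psi}
\end{equation}
where $u_x^a=S_x^a-m_x\delta_{a3}$. The numbers $m_x$ are fixed by $\la u_x^3\ra=0$. Near $J_{xy}=0$ this condition has a unique analytic solution, starting from
\[
\mu=\tfrac12\tanh(\beta h/2).
\]
By symmetry $\la u^1_x\ra=\la u^2_x\ra=0$. The right side of Eq.~(\ref{Psi}) is stationary in the $m_x$, so
\[
\partial_h\Psi=\sum_xm_x,\qquad \partial\Psi/\partial J_{xy}=\la U_{xy}\ra .
\]
On the periodic cube with $J_{xy}=J$, the bracket in Eq.~(\ref{Psi}) is $-H+M\lambda m^2/2$. In the language of \cite{ADO}, $h$ is the background value of the Hubbard--Stratonovich field, and the condition $\la u\ra=0$ removes the tadpoles. The Popov--Fedotov trace is identically equal to the spin trace, so we may work with the latter.

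A monomial in the $J_{xy}$ defines a multigraph. Its Taylor coefficient in $\Psi$ vanishes if the multigraph is disconnected, by additivity. It also vanishes if the multigraph has a bridge $xy$, because $\la U_{xy}\ra$ factorizes to zero when $x$ and $y$ lie in different components.

A multigraph in ${\mathbb Z}^d$ without bridges uses each coordinate direction either not at all or at least twice. So the term of order $J^n$ per site is $J^n\sum_{s\le n/2}\binom ds a_{n,s}(\beta,h)$, with $a_{n,s}$ independent of $d$. Putting $J=\lambda/z$ and collecting powers, we get a formal series $\sum_iz^{-i}\Psi_i(h)$ for $\Psi/M$. We write
\[
\Psi^{(K)}(h)=\sum_{i=0}^Kz^{-i}\Psi_i(h),\qquad \Psi_0=T\ln\big(2\cosh(\beta h/2)\big).
\]

Each $\Psi_i$ is a polynomial in $\lambda$, determined by multigraphs with at most $2i$ edges. It is real analytic in $(\beta,h)$ and even in $h$. Moreover $\Psi_i\to0$ as $h\to\infty$ for $i\ge1$. Indeed, in this limit the free correlation functions at distinct imaginary times converge boundedly to those obtained by replacing $S^a$ with the number $\delta_{a3}/2$, and then $u=0$.

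\begin{theorem}
Let $\lambda=zJ=1$. For every $K\ge0$ there are $C_K$ and $d_K$ such that the following holds for $d\ge d_K$.

{\rm(a)} For $0<T\le2$ and $0<\eps\le1$,
\begin{equation}
\big|m-\partial_h\Psi^{(K)}(h)\big|\le C_K\,h\,z^{-K-1},\qquad h=\eps+m .
\label{eos}
\end{equation}

{\rm(b)} For $0<T\le2$ let $m_K$ be the largest solution of $h=\partial_h\Psi^{(K)}(h)$ in $[0,1]$. Then
\[
|m_s^2-m_K^2|+\big|f(0)-\tfrac12m_K^2+\Psi^{(K)}(m_K)\big|\le C_Kz^{-K-1}.
\]

{\rm(c)} The equation $\partial_h^2\Psi^{(K)}(0)=1$ has a unique solution $T^{(K)}$ in $[1/8,2]$. For all $T<T^{(K)}-C_Kz^{-K-1}$ we have $m_s>0$. For all $T>T^{(K)}+C_Kz^{-K-1}$ we have $m_s=0$, and $m/\eps$ stays bounded as $\eps\to0$. In particular $|T_N-T^{(K)}|\le C_Kz^{-K-1}$.
\end{theorem}

By the implicit function theorem $T^{(K)}$ is analytic in $1/z$. Thus (c) gives the complete asymptotic series of $T_N$.

\section{The leading order and the size of the fluctuations}

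In this section and the next, $d\ge5$, $0<\lambda\le1$, $0<|\eps|\le2$ and $\beta\ge1/2$. Constants $C$ are independent of these parameters and of all sites and times. They may depend on the order of the expansion and on the integers $k,\ell_i$ below.

Write $A(\tau)=e^{\tau H}Ae^{-\tau H}$, and let $\TO$ put later times to the left. At equal times any specified order is allowed. We centre the spins with the exact magnetization, $u^a=S^a-m\delta_{a3}$. Identities are derived in finite volume. We then let $M\to\infty$ along a sequence on which all time-ordered correlations converge. Such a sequence exists because they are bounded and equicontinuous in each ordering sector.

Let $D(x,y)=1/z$ for nearest neighbours and $0$ otherwise. Its Fourier transform is $\gamma=d^{-1}\sum_i\cos q_i$. We call the operator $(D^\ell u^a)_x$ a \emph{leg} of length $\ell\ge0$. Its norm is at most one.

\begin{lemma}
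If $A_1,\dots,A_k$ are legs of lengths $\ell_1,\dots,\ell_k$, then
\[
\Big|\Big\la\TO\prod_iA_i(\tau_i)\Big\ra\Big|\le C\prod_i\nu_{\ell_i},\qquad
\nu_\ell=\min\{1,(\lambda z^\ell)^{-1/3}\}.
\]
\end{lemma}

\begin{proof}
\emph{Static fields.} Put $Z(V)=\Tr e^{-\beta(H-V)}/\Tr e^{-\beta H}$. Gaussian domination \cite{DLS,BUrev} states that for $a=1,3$ and real $w$ with $\sum_yw_y=0$,
\begin{equation}
\ln Z\Big(\sum_yw_yS_y^a\Big)\le\frac{\beta}{2\lambda}\big(w,(1-D)^{-1}w\big).
\label{GD}
\end{equation}
The field $\eps$ is allowed in the reflection argument, since it adds the same real matrix at every site.

Let $\int_q$ be the average over the Brillouin zone. Counting closed walks gives $\int_q\gamma^{2n}\le(2n-1)!!\,z^{-n}$. Also $\int_q(1-\gamma)^{-2}$ is at most its finite value for $d=5$, by Jensen's inequality applied to the average over sets of five coordinates. The Schwarz inequality gives
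\begin{equation}
\int_q\frac{\gamma^{2\ell}}{1-\gamma}\le Cz^{-\ell}.
\label{RW}
\end{equation}

For a leg $A$ with $a=1,3$ write $A=A'+\bar u$, where $\bar u=M^{-1}\sum_yu_y^a$. For real $\theta$, convexity gives
\[
2\ln Z(\theta A)\le\ln Z(2\theta A')+\ln Z(2\theta\bar u).
\]
The last term tends to zero as $M\to\infty$, locally uniformly in $\theta$. For $a=3$ it is bounded by $2\beta|\theta|$ times the change of the finite volume magnetization between $\eps$ and $\eps+2\theta/M$. This change tends to zero by convexity and the differentiability of $f$ at $\eps$. For $a=1$ a rotation about the second axis replaces $|\eps|$ by $(\eps^2+4\theta^2/M^2)^{1/2}$, so the term is $O(1/M)$.

Eqs.~(\ref{GD}) and (\ref{RW}), together with $\|A\|\le1$, now give
\begin{equation}
\limsup_{M\to\infty}\,\ln Z(\theta A)\le C\beta\min\{|\theta|,\theta^2/(\lambda z^\ell)\}.
\label{static}
\end{equation}
The same holds for $a=2$. A leg lives on one sublattice, so a rotation of the original spins about the third axis turns it into the leg with $a=1$, up to sign.

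\emph{Time-dependent fields.} Let $V_\sigma$ be a piecewise continuous family of operators with Hermitian parts ${\rm Re}\,V_\sigma$. In the Trotter product the anti-Hermitian parts give unitary factors. H\"older's inequality for traces therefore gives
\begin{equation}
\ln\Big|\Big\la\TO\exp\int_0^\beta V_\sigma(\sigma)\,d\sigma\Big\ra\Big|
\le\frac1\beta\int_0^\beta\ln Z({\rm Re}\,V_\sigma)\,d\sigma .
\label{Holder}
\end{equation}

\emph{Sharp times.} Let $F(\tau)$ be the correlation to be bounded. By cyclicity we may assume $0=\tau_1\le\dots\le\tau_k\le\beta-\beta/k$. Derivatives of $F$ within the ordering sector replace legs by repeated commutators with $H$. The terms of $H$ containing a given site have total norm at most $C$. Hence each derivative of $F$ is bounded by a constant depending only on $k$ and on its order.

Choose bounded real functions $\phi_i$ supported in $[i-1,i]$, with integral one and vanishing moments of orders $1,\dots,k-1$. For $0<\eta\le1/(2k^2)$ put
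\[
F_\eta=\int F(\tau+\eta s)\prod_i\phi_i(s_i)\,ds_i .
\]
The intervals $\tau_i+\eta[i-1,i]$ are ordered, do not overlap and lie in $[0,\beta]$. Taylor's formula gives $|F-F_\eta|\le C\eta^k$.

Now take $V_\sigma=\sum_i\zeta_i\eta^{-1}\phi_i((\sigma-\tau_i)/\eta)A_i$ with complex $\zeta_i$. Only one leg acts at each time. By Eq.~(\ref{static}), the right side of Eq.~(\ref{Holder}) is in the limit at most
\[
C\sum_i\min\{|\zeta_i|,|\zeta_i|^2/(\eta\lambda z^{\ell_i})\}.
\]
The coefficient of $\zeta_1\cdots\zeta_k$ in the generating function is $F_\eta$. Put $\Pi=\prod_i\nu_{\ell_i}$. Cauchy's estimate on the circles $|\zeta_i|=\max\{1,(\eta\lambda z^{\ell_i})^{1/2}\}$ gives $|F_\eta|\le C\eta^{-k/2}\Pi^{3/2}$. The choice $\eta=\Pi^{1/k}/(2k^2)$ proves the lemma.
\end{proof}

Next we eliminate one spin exactly. We work in the parameter region
\[
\Omega=\{1/2\le\beta\le8,\ |h|\le2\}\cup\{\beta\ge1/2,\ 1/4\le h\le2\}.
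\]
A \emph{kernel} is a function $\kappa$ of $\beta$, $h$ and some integrated times, independent of $d$, $\lambda$ and $M$, such that $\int|\partial_h^p\kappa|\le C_p$ on $\Omega$ for every $p\ge0$. If $\kappa$ depends on further times, the bounds must be uniform in them. A \emph{word} at $x$ is a product of matrix units $|\alpha\ra\la\alpha'|$ of the site $x$, taken at distinct times. Averages for one free spin in the field $h$ are denoted by $\la\cdot\ra_0$.

\begin{lemma}
Let $W$ be a word at $x$, and let $X$ be a product of operators of other sites at arbitrary times. Then
\begin{equation}
\la\TO WX\ra=\la\TO W\ra_0\la\TO X\ra+\lambda\sum_{a,W'}\int_0^\beta d\sigma\,\kappa_{a,W'}(\sigma)\,
\big\la\TO W'\,(Du^a)_x(\sigma)\,X\big\ra .
\label{onesite}
\end{equation}
The words $W'$ have letters at the times of $W$ and at $\sigma$. The kernels do not depend on $x$ or $X$.
\end{lemma}

\begin{proof}
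The part of $H$ containing $x$ is $-hS_x^3-\lambda\sum_ag_aS_x^a(Du^a)_x$. Put $B^\pm=\sum_ag_a[S_x^a,S_x^\pm](Du^a)_x$. For $\tau<\tau'$ the equations of motion give
\begin{align*}
S_x^-(\tau)&=e^{-h(\tau'-\tau)}S_x^-(\tau')+\lambda\int_\tau^{\tau'}e^{-h(\sigma-\tau)}B^-(\sigma)\,d\sigma,\\
S_x^+(\tau')&=e^{-h(\tau'-\tau)}S_x^+(\tau)-\lambda\int_\tau^{\tau'}e^{-h(\tau'-\sigma)}B^+(\sigma)\,d\sigma .
\end{align*}
They may be used under $\TO$ between consecutive letters of $W$, because $S_x^\pm$ commutes at equal times with the factors of $X$. Write $\equiv$ for equality up to integral terms of the form in Eq.~(\ref{onesite}).

The letters cut the time circle into arcs. An arc $(\tau,\tau')$ begins with the ket of one letter and ends with the bra of the next. We treat the arcs in turn.

If the ket is $|\!\dn\ra=S^-|\!\up\ra$, move $S^-$ to $\tau'$. This gives zero if the bra is $\la\up\!|$. Otherwise it turns both labels into $\up$ and gives the factor $e^{-h(\tau'-\tau)}$. If the ket is $|\!\up\ra$ and the bra is $\la\dn\!|=\la\up\!|S^+$, move $S^+$ to $\tau$, where it gives zero.

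Let $W_\up$ be the word with all labels $\up$. The accumulated factor is the free Boltzmann weight of $W$, so
\[
W\equiv(1+e^{-\beta h})\la\TO W\ra_0\,W_\up .
\]
Summing over the diagonal words at the same times gives $1\equiv(1+e^{-\beta h})W_\up$. Hence $W\equiv\la\TO W\ra_0$.

Apart from indicators of time orderings, the coefficients are built from $(1+e^{-\beta h})^{-1}$ and factors $e^{-hs}$ with $0\le s\le\beta$. In one of these factors $s$ is the distance from $\sigma$ to an end of its arc. So the coefficients are kernels.
\end{proof}

Put $\delta=m-\mu(h)$, and apply Lemma 2 to $0=\la u_0^3\ra$. Every matrix unit is a combination of $1$ and the $u^a_x$, which are legs of length zero. Lemma 1 gives the mean field equation with an error bound,
\begin{equation}
|\delta|\le Cz^{-1/3},\qquad(\beta,h)\in\Omega .
\label{MF}
\end{equation}

The region $\Omega$ is large enough for the theorem. Let $\lambda=1$ and $0<\eps\le1$. By Lemma 1 the energy per site is $-m^2/2-\eps m+O(z^{-1/3})$. The entropy per site is at most $\ln2$, and the N\'eel product state gives $f\le-1/8-\eps/2$. Hence $m^2\ge1/4-2T\ln2-Cz^{-1/3}$. For large $d$ it follows that
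\begin{equation}
m\ge1/4\quad\mbox{if }T\le1/8,
\label{lowT}
\end{equation}
so $(\beta,h)\in\Omega$ for all $T\le2$.

\section{Corrections of arbitrary order}

Fix an integer $L\ge3$. Let $A_i=\sum_yw_i(y)u_y^{a_i}(\tau_i)$ for $2\le i\le k$, where $\tau_1,\dots,\tau_k$ are distinct. Iterating Lemma 2 gives
\begin{multline}
\Big\la\TO u_x^{a}(\tau_1)\prod_{i=2}^kA_i\Big\ra
=\sum_{I\subset\{2,\dots,k\}}\ \prod_{i\in I}w_i(x)\ \sum_{r=0}^{L+1}\lambda^r\sum_{b_1,\dots,b_r}\int d^r\sigma\\
\times\Big\la\TO\,C_{I,r}\prod_{p=1}^r(Du^{b_p})_x(\sigma_p)\prod_{i\ge2,\ i\notin I}A_i\Big\ra .
\label{step}
\end{multline}
For $r\le L$ the coefficient $C_{I,r}$ is a scalar, namely a polynomial in $\delta$ whose coefficients are kernels. For $r=L+1$ it is a combination, with such coefficients, of products of legs of length zero at $x$. Moreover $C_{\emptyset,0}=-\delta$ if $a=3$, and $C_{\emptyset,0}=0$ otherwise.

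To see this, write each remaining $A_i$ as $A_i'+w_i(x)u_x^{a_i}(\tau_i)$ and expand. Absorb the operators at $x$ into words, using $u^3=S^3-\mu-\delta$. Apply Lemma 2, which is allowed because $A_i'$ and $(Du)_x$ do not involve $x$. Then substitute back $A_i'=A_i-w_i(x)u_x^{a_i}(\tau_i)$. Every resulting term that still has an operator at $x$ has a larger $I$ or a larger $r$. Repeat the procedure on these terms as long as $r\le L$. It ends after finitely many repetitions, and the only contribution with $I=\emptyset$, $r=0$ is $\la u^a\ra_0$.

We apply Eq.~(\ref{step}) to \emph{diagrams}, by which we mean expressions
\begin{equation}
\Theta=\lambda^n\delta^j\int d^n\tau\,\kappa(\tau)\sum_{(x_v)}\ \prod_{vv'\in E(G)}D(x_v,x_{v'})\,
\Big\la\TO\prod_{i=1}^k(D^{\ell_i}u^{a_i})_{x_{v_i}}\Big\ra .
\label{diagram}
\end{equation}
Here $G$ is a connected multigraph with one vertex fixed at the origin, the other vertices are summed freely, and $n=|E(G)|+\sum_i\ell_i$. Each leg is taken at time $0$ or at one of the integrated times.

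Let $c=|E(G)|-|V(G)|+1$ be the number of independent cycles of $G$. The number of maps of $G$ into ${\mathbb Z}^d$ that fix the root and preserve adjacency is a polynomial in $d$ of degree at most $|V(G)|-1$. Hence $\sum\prod D$ is a polynomial in $1/z$ divisible by $z^{-c}$. For $k\ge1$ define
\begin{equation}
\omega=c+j+\sum_i\ell_i-\max_i\ell_i .
\label{omega}
\end{equation}
The longest leg is left out because it will supply the factor $m$ in Sec.~5.

Start by applying Eq.~(\ref{step}) to $0=\la u^3_0\ra$. This expresses $\delta$ as a sum of diagrams with at least one leg. Then use the following rules.
\begin{enumerate}
\item A diagram with $k=1$ vanishes, because $\la u\ra=0$.
\item A diagram with $k=0$ is kept.
\item A diagram with $k\ge2$ and $\omega\ge L$ is put into the remainder.
\item In any other diagram, Eq.~(\ref{step}) is applied to a shortest leg, say the first.
\end{enumerate}
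Terms with $r=L+1$ fall under rule 3. So in rule 4 all legs have positive length and, almost everywhere, distinct times.

Rule 4 adds a vertex $v$ at the position $x$. It joins $v$ to $v_1$ and to each $v_i$, $i\in I$, by paths of lengths $\ell_1$ and $\ell_i$. It removes these legs and attaches $r$ legs of length one to $v$. If $I=\emptyset$ and $r=1$ we instead sum over $x$, which leaves $G$ unchanged and lengthens the first leg by one.

The procedure terminates. In a step with $r\le L$, $c$ increases by $|I|$, $k$ changes by $r-1-|I|$, and $j$ does not decrease. If $I=\emptyset$ and $r=0$, then $j$ increases. So the integer $k+2j+3c$ never decreases, and it increases in every step other than a lengthening. Under rule 4 this integer is at most $3L$, since $k-1+j+c\le\omega<L$. Under the same rule there are at most $L$ legs, and the shortest has length less than $L$. So at most $L^2$ lengthenings can occur in succession.

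We have obtained an exact identity
\begin{equation}
\delta=P(h,\delta)+R,
\label{exact}
\end{equation}
where $P$ and $R$ are the sums of the diagrams of rules 2 and 3. The list of diagrams is finite and depends only on $L$.

A diagram without legs arises from one with $k\ge2$ in a step with $I\neq\emptyset$. It therefore has $c\ge1$ and $n\ge2$. Thus $P$ is a polynomial in $\delta$, $\lambda$ and $1/z$, divisible by $\lambda^2/z$. Its coefficients and their $h$-derivatives are bounded on $\Omega$.

Each diagram in $R$ has at least two legs of positive length, and $\lambda^\ell\nu_\ell\le\lambda^{2/3}z^{-\ell/3}$ for $\ell\ge1$. By Lemma 1 and Eq.~(\ref{MF}),
\[
|R|\le C\lambda^{4/3}z^{-L/3}.
\]

The equation $\delta=P(h,\delta)$ has a unique formal solution $\sum_{i\ge1}z^{-i}q_i$. Each $q_i$ is a polynomial in $\lambda$ divisible by $\lambda^2$, with coefficients bounded in the same way as those of $P$. Take $L\ge3(K+1)$ and put
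\[
\delta_*=\sum_{i=1}^Kz^{-i}q_i,\qquad r_*(h)=\delta_*-P(h,\delta_*).
\]
Both $r_*$ and $\partial_hr_*$ are $O(\lambda^2z^{-K-1})$. Subtracting from Eq.~(\ref{exact}), we get
\begin{equation}
(1-p)(\delta-\delta_*)=R-r_*(h),\qquad p=O(1/z),
\label{subtract}
\end{equation}
where $p$ is a difference quotient of $P$. So $|\delta-\delta_*|\le C\lambda^{4/3}z^{-K-1}$ for large $d$.

We now show that $q_i=\partial_h\Psi_i$ for $1\le i\le K$. Fix $(\beta,h)\in\Omega$ with $h\neq0$. For every small $\lambda>0$ and every $d$, the continuity of $m$ provides an $\eps$ between $0$ and $h$ with $\eps+\lambda m=h$. Asymptotic expansions are unique, so the polynomials $q_1,\dots,q_K$ are the same for all $L\ge3(K+1)$.

On the other hand, use Eq.~(\ref{exact}) on a large finite cube, with $h$ fixed and $\lambda\to0$. There $\delta=O(\lambda)$, and $R=O(\lambda^L)$ because $n+j\ge\omega$. So the series $\sum_{i\ge1}z^{-i}\partial_h\Psi_i$ of Sec.~2 solves $\delta=P(h,\delta)$ modulo $\lambda^L$. This holds for every $d$, hence identically in $1/z$. Such a solution is unique modulo $\lambda^L$, since $\lambda^2$ divides $P$. Letting $L\to\infty$ proves the claim, and the case $h=0$ follows by continuity.

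Thus the derivatives $\partial_h^p\Psi_i$, $p\ge1$, are bounded on $\Omega$, and for every $K$
\begin{equation}
\big|m-\partial_h\Psi^{(K)}(h)\big|\le C\lambda^{4/3}z^{-K-1},\qquad(\beta,h)\in\Omega .
\label{additive}
\end{equation}

The free energy follows by integration. Let $\lambda=1$ and $T\le2$. For $\eps\ge1$, rescale $(\lambda,\eps,\beta)$ to $(1/\eps,1,\beta\eps)$, which brings $(\beta,h)$ into $\Omega$. Hence for all $\eps>0$ the left side of Eq.~(\ref{additive}) is at most $C(1+h)^{-4/3}z^{-K-1}$. As $\eps$ varies,
\[
d\big[\tfrac12m^2-\Psi^{(K)}(h)-f\big]=\big[m-\partial_h\Psi^{(K)}(h)\big]\,dh .
\]
For $\eps\to\infty$ the state becomes fully polarized, so $m\to1/2$ and $f+\eps/2\to-1/8$. The bracket on the left then tends to zero. Since $h$ increases with $\eps$, we conclude that
\begin{equation}
\big|f(\eps)-\tfrac12m^2+\Psi^{(K)}(\eps+m)\big|\le Cz^{-K-1},\qquad\eps>0 .
\label{free}
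\end{equation}

\section{The neighbourhood of the N\'eel temperature}

From now on $\lambda=1$ and $0<\eps\le1$. To gain the factor $h$ in Eq.~(\ref{eos}), we compare the remainders in the fields $\eps$ and $-\eps$.

We recall the loop representation \cite{AN,Ue}. Let $Q_{xy}=\sum_{\alpha,\alpha'}|\alpha\alpha\ra\la\alpha'\alpha'|$ and $P_x^\pm=\frac12\pm S_x^3$. Up to a constant, the Hamiltonian in the field $\pm\eps$ is
\[
-\frac J2\sum_{\la xy\ra}Q_{xy}-\eps\sum_xP_x^\pm .
\]
Expanding $e^{-\beta H}$ gives Poisson processes of bars $Q$ with rate $J/2$ and of marks $P^\pm$ with rate $\eps$. The bars join the time lines into loops. The trace is the product, over the loops, of the traces of the $2\times2$ matrices met along them, transposed on downward parts.

An unmarked loop has weight 2 and a marked loop has weight 1. So both signs of the field give the same probability measure on loop configurations, with expectation $\E$. Give the marked loops the sign $+1$ and the unmarked loops independent fair signs. The resulting variables $s_p$ at space-time points $p$ have the correlations of $2S^3$ in the field $+\eps$. In particular $2m$ is the probability that a given point lies on a marked loop.

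Adding a bar at most doubles the weight, and adding a mark does not increase it. Hence bars and marks are stochastically dominated by independent Poisson processes with rates $J$ and $\eps$ \cite{GK}. Summing over self-avoiding paths that end at a marked site gives
\begin{equation}
2m\le\beta\eps/(1-\beta),\qquad\beta<1 .
\label{highT}
\end{equation}
This settles the temperatures $T>2$ in part (c).

\begin{lemma}
Let $X=\sum_p\rho_ps_p$ be a finite sum with $\rho_p\ge0$. Then
\[
\E X^{2k+1}\le(2k+1)\,\E X\ \E X^{2k}.
\]
\end{lemma}

\begin{proof}
The polynomial $\E\prod_p\zeta_p^{(1-s_p)/2}$ has no zeros when all $|\zeta_p|<1$. This is the Lee--Yang property at several times, and we recall Asano's argument \cite{Asano,SF}. Approximate the evolution by a product of field factors and factors $1+\theta Q_{xy}$, $\theta\ge0$. Give each of the four indices of $1+\theta Q$ a variable, which is present when the index is $\dn$. The resulting polynomial is
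\[
(1+\zeta_1\zeta_3)(1+\zeta_2\zeta_4)+\theta(1+\zeta_1\zeta_2)(1+\zeta_3\zeta_4).
\]
A zero in the open polydisc would give $\varphi(\zeta_1)+\theta\varphi(\zeta_4)=0$, where $\varphi(\zeta)=(1+\zeta\zeta_3)/(1+\zeta\zeta_2)$. This is impossible, since $\varphi$ maps the unit disc onto a convex set not containing $0$.

Joining two indices is the Asano contraction $A+B\zeta+B'\zeta'+A'\zeta\zeta'\mapsto A+A'\zeta$, which preserves the absence of zeros. The field multiplies variables by numbers in $(0,1)$. Hurwitz's theorem allows us to set the unused variables to one and to pass to the limit.

It follows that the real polynomial
\[
F_n(\theta)=\E\prod_p(1+\theta\rho_ps_p/n)^n
\]
has no zeros for ${\rm Re}\,\theta>0$. It is therefore a product of factors $1+a\theta+b\theta^2$ with $a,b\ge0$.

Consider polynomials $F$ with nonnegative coefficients and $F(0)=1$ that satisfy $F^{\rm odd}\le F'(0)\,\theta F^{\rm even}$ coefficient by coefficient. Each factor is of this kind. So is a product of two such polynomials, because
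\[
F^{\rm odd}G^{\rm even}+F^{\rm even}G^{\rm odd}\le(FG)'(0)\,\theta F^{\rm even}G^{\rm even}\le(FG)'(0)\,\theta(FG)^{\rm even}.
\]
Since $F_n(\theta)\to\E e^{\theta X}$, the coefficient of $\theta^{2k+1}$ gives the lemma.
\end{proof}

\begin{lemma}
Let $F_\pm$ be the correlation of Lemma 1 in the field $\pm\eps$, with the spins centred by $\pm m$. If $m\le\min_i\nu_{\ell_i}$, then
\[
|F_+-F_-|\le Cm\sum_i\prod_{j\ne i}\nu_{\ell_j}.
\]
\end{lemma}

\begin{proof}
By the assumption on $m$, Lemma 1 also holds for the uncentred legs $(D^{\ell_i}S^{a_i})_{x_i}$. When we expand $F_\pm$ in these, all terms with an explicit factor $m$ obey the required bound. It remains to compare the uncentred correlations. By continuity we may assume that the times are distinct.

Fix the positions of the $k$ inserted Pauli matrices and the loop configuration. Each loop contributes a normalized trace of modulus at most one. An unmarked loop with exactly one insertion contributes zero. If no insertion lies on a marked loop, the result does not depend on the sign of the field.

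Let $\rho$ be the measure with mass $D^{\ell_i}(x_i,y)/\nu_{\ell_i}$ at the point $(y,\tau_i)$. Let $w$ be the total mass on the marked loops, and let $V^2$ be the sum of the squared masses of the unmarked loops. A group of $r\ge2$ insertions on a common unmarked loop has total weight at most $V^r$. Summing over the ways of grouping the insertions, we bound the difference of the two correlations by
\[
C\prod_i\nu_{\ell_i}\cdot\E\big[w(w+V)^{k-1}\big].
\]

Put $X=\sum_p\rho_ps_p$. Given the loops, $X$ is $w$ plus a symmetric variable of variance $V^2$. So $\E X=\E w$, and the binomial formula and Jensen's inequality give $\E X^{2k+1}\ge\E[w^{2k+1}+wV^{2k}]$. By Lemma 3,
\[
\E\big[w(w+V)^{k-1}\big]\le C\big(\E X+\E X^{2k+1}\big)\le C\,\E X\,\big(1+\E X^{2k}\big).
\]
In the limit $M\to\infty$ we have $\E X=2m\sum_i\nu_{\ell_i}^{-1}$, and $\E X^{2k}\le C$ by Lemma 1.
\end{proof}

\begin{proof}[Proof of part {\rm(a)}]
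For $T\le1/8$ the claim follows from Eqs.~(\ref{lowT}) and (\ref{additive}). Let $1/8\le T\le2$. Take $L=3(K+1)$, and let $L_*$ be the greatest length of a leg in $R$.

If $h\ge z^{-L_*}$, use Eq.~(\ref{additive}) at order $K+L_*$. The extra terms are $O(hz^{-K-1})$, because the $\partial_h\Psi_i$ are odd and smooth.

Now let $h<z^{-L_*}$. Since $m\le h$, Lemma 4 applies to every diagram of $R$. Reversing $\eps$ reverses $h$, $\delta$ and $\delta_*$. In a diagram (\ref{diagram}) this changes three factors:
\begin{itemize}
\item the factor $\delta^j$, if $j\ge1$, by at most $Chz^{-(j-1)/3}$, since $|\delta|\le3h$;
\item the kernel, by at most $Ch$ in integral norm;
\item the correlation, by at most $Chz^{-(\sum\ell_i-\max\ell_i)/3}$.
\end{itemize}
We bound the unchanged factors as in Sec.~4. By Eq.~(\ref{omega}), the diagram changes by at most $Chz^{-\omega/3}$. Hence $|R_+-R_-|\le Chz^{-K-1}$. Subtracting the two versions of Eq.~(\ref{subtract}) gives
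\[
(2-p_+-p_-)(\delta-\delta_*)=R_+-R_--r_*(h)+r_*(-h)=O(hz^{-K-1}),
\]
which is Eq.~(\ref{eos}).
\end{proof}

\begin{proof}[Proof of parts {\rm(b)} and {\rm(c)}]
Put $\Gamma_K(h,T)=1-h^{-1}\partial_h\Psi^{(K)}(h)$. This is a smooth function of $h^2$ and $T$, and part (a) reads
\begin{equation}
|\eps/h-\Gamma_K(h,T)|\le Cz^{-K-1}.
\label{Gamma}
\end{equation}
Letting $\eps\to0$ we find
\begin{equation}
\begin{array}{ll}
|\Gamma_K(m_s,T)|\le Cz^{-K-1}&\mbox{if }m_s>0,\\[3pt]
\Gamma_K(0,T)\ge-Cz^{-K-1}&\mbox{if }m_s=0 .
\end{array}
\label{cases}
\end{equation}

On the compact set $0\le h\le3/2$, $1/8\le T\le2$, the function $\Gamma_0=1-\tanh(\beta h/2)/(2h)$ has strictly positive derivatives with respect to $h^2$ and $T$. There $\Gamma_K-\Gamma_0=O(1/z)$, together with these derivatives. So for large $d$ the derivatives of $\Gamma_K$ are bounded below by a positive constant. Also $\Gamma_K(1,T)>0$, and $\Gamma_K(0,T)=1-1/(4T)+O(1/z)$ has a unique zero $T^{(K)}$.

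The second line of Eq.~(\ref{cases}) excludes $m_s=0$ for $T<T^{(K)}-C_Kz^{-K-1}$. The first line excludes $m_s>0$ for $T>T^{(K)}+C_Kz^{-K-1}$. In the latter range Eq.~(\ref{Gamma}) keeps $\eps/h$ away from zero, so $m/\eps$ is bounded. With Eqs.~(\ref{lowT}) and (\ref{highT}) this proves (c).

The number $m_K$ satisfies Eq.~(\ref{cases}) with $C=0$. If $m_s\ne m_K$, the larger of the two is positive, so $\Gamma_K\le Cz^{-K-1}$ there. At the smaller one $\Gamma_K\ge-Cz^{-K-1}$. Thus $|m_s^2-m_K^2|\le Cz^{-K-1}$ for $1/8\le T\le2$.

For $T\le1/8$ we argue in the same way on $1/4\le h\le1$, using Eq.~(\ref{lowT}) and the bounds on $\Omega$. On this interval $\partial_h\Gamma_0=\mu h^{-2}(1-\beta h/\sinh\beta h)$ is uniformly positive, while $\Gamma_0(1/4,T)\le1-2\tanh1<0$ and $\Gamma_0(1,T)\ge1/2$.

Finally, the derivative of $h^2/2-\Psi^{(K)}(h)$ with respect to $h^2$ is $\Gamma_K/2$, which is bounded in both regions. Eq.~(\ref{free}) with $\eps\to0$ completes the proof of (b).
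\end{proof}

\section{One-loop and two-loop corrections}

We now calculate $\Psi_1$ and $\Psi_2$. Put
\[
t=\tanh(\beta h/2),\qquad b=(1-t^2)/4,\qquad\chi=\beta b,\qquad\xi=t/(2h).
\]
Here $\chi$ and $\xi$ are the longitudinal and transverse susceptibilities of a free spin. Since $m_x-\mu=O(J^2)$ and $\Psi$ is stationary, with second derivatives $O(J)$, we may put $m_x=\mu$ in Eq.~(\ref{Psi}) with an error $O(J^5)$. We split
\[
U_{xy}=u_x^3u_y^3+\tfrac12(S_x^+S_y^++S_x^-S_y^-)
\]
into its longitudinal and transverse parts.

\emph{One bond.} The trace equals
\[
2e^{-\beta Jb}+2e^{\beta J(1/4+\mu^2)}\cosh\Big(\beta\sqrt{(h-J\mu)^2+J^2/4}\Big).
\]
So the coefficients of $J^2$ and $J^3$ in $\Psi$ are
\[
a_2=\frac{T\chi^2}2+\frac\xi4,\qquad a_3=\frac{t^2\chi^2}6+\frac{\xi^2}4 .
\]

\emph{Two adjacent bonds.} In the coefficient $a_{22}$ of $J_1^2J_2^2$, each bond acts twice longitudinally or twice transversally.

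Two longitudinal bonds give $\frac14\beta^3b^2\big(\la(u^3)^4\ra_0-b^2\big)=t^2\chi^3/4$.

For two transverse bonds, diagonalization gives $\Psi=\Psi_0(h)+2\Psi_0(E)$ with $E^2=h^2+(J_1^2+J_2^2)/4$. This contributes $(\chi-\xi)/(32h^2)$.

In the mixed case the longitudinal bond shifts the field on the middle spin by a classical variable $\eta$ with mean zero and variance $bJ_2^2$. The coefficient of $J_1^2$ in the trace, divided by the free trace, is then
\[
Y(\eta)=\frac\chi4\,e^{-\beta\mu\eta}\,\frac{\sinh\beta(h+\eta/2)}{h+\eta/2}.
\]
The two mixed assignments together give
\[
Tb\big[Y''(0)-\beta^2bY(0)\big]=\frac{b(\xi-\chi)}{8h^2}-\frac{\chi^2\xi}4 .
\]
Adding the three contributions, we get
\[
a_{22}=\frac{t^2\chi^3}4-\frac{\chi^2\xi}4-\frac{\xi^2(\xi-\chi)}8 .
\]

\emph{A square.} Each corner carries a free two-point function. With the Matsubara frequencies $\omega_n=2\pi nT$, the coefficient of $J_1J_2J_3J_4$ is
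\[
a_\square=T\chi^4+2T\sum_n\frac{\mu^4}{(\omega_n^2+h^2)^2}=T\chi^4+\frac{\xi^2(\chi+\xi)}4 .
\]

There are $z/2$ bonds, $z(z-1)/2$ adjacent pairs and $z(z-2)/8$ squares per site. The fourfold bond and all multigraphs with more than four edges contribute only from order $z^{-3}$ on. Hence $\Psi_1=a_2/2$ and $\Psi_2=(a_3+a_{22})/2+a_\square/8$, that is,
\begin{align}
\Psi_1&=\frac{T\chi^2}4+\frac\xi8,\\
\Psi_2&=\frac{t^2\chi^2}{12}+\frac{\xi^2+t^2\chi^3-\chi^2\xi+T\chi^4}8+\frac{3\chi\xi^2-\xi^3}{32}.
\end{align}

For small $h$ we have $\chi=\frac\beta4(1-t^2)$, $\xi=\frac\beta4(1-t^2/3)+O(h^4)$ and $t^2=\beta^2h^2/4+O(h^4)$. The equation for $T^{(2)}$ becomes
\[
\frac\beta4-\frac{\beta^3}{48z}+\frac{\beta^5}{768z^2}=1 .
\]
Its solution is $\beta/4=1+4/(3z)+4/z^2+O(z^{-3})$. By part (c) this proves Eq.~(\ref{TN}), with a remainder $O(z^{-3})$ in the bracket.

We turn to the ordered phase. Fix $T_0<1/4$ and let $0<T\le T_0$. From here on all quantities are evaluated at the mean field solution $h=m_0=t/2$. There $\xi=1$, and $1-\chi$ is bounded below. Put $f_0=m_0^2/2-\Psi_0(m_0)$. Part (b) with $K=2$ gives
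\begin{equation}
f(0)=f_0-\frac{\Psi_1}z-\frac1{z^2}\Big[\Psi_2+\frac{(\partial_h\Psi_1)^2}{2(1-\chi)}\Big]+O(z^{-3}),
\label{f2}
\end{equation}
where $\partial_h\Psi_1=-t\chi^2/2-(1-\chi)/(4t)$.

In our units, and for $M\to\infty$, the one-loop free energy of \cite{ADO} is
\[
f_{\rm 1\,loop}=f_0+T\int_q\ln\frac{\sinh\big(\frac12\beta m_0\sqrt{1-\gamma^2}\big)}{\sinh\big(\frac12\beta m_0\big)}+\frac T4\int_q\ln(1-\chi^2\gamma^2).
\]
The first logarithm equals $\frac12\sum_n\ln[1-\gamma^2m_0^2/(\omega_n^2+m_0^2)]$. We expand in $\gamma$, using $\int_q\gamma^2=1/z$ and $\int_q\gamma^4=3(z-1)/z^3$. Eq.~(\ref{RW}) bounds the rest, and we find
\[
f_{\rm 1\,loop}=f_0-\frac{\Psi_1}{z}-\frac{3a_\square}{8z^2}+O(z^{-3}).
\]
Subtracting this from Eq.~(\ref{f2}) we obtain, uniformly for $0<T\le T_0$,
\begin{equation}
f(0)-f_{\rm 1\,loop}=\frac1{z^2}\left[\frac{T\chi^4}4-\frac{t^2\chi^2}{12}-\frac{t^2\chi^3}{8(1-\chi)}-\frac{1-\chi}{32t^2}\right]+O(z^{-3}).
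\label{twoloop}
\end{equation}

The bracket is strictly negative. Indeed $T\chi\le1/4$, and $1-\chi\le t^2$ for $\beta\ge4$, so the third term outweighs the first. For large $d$ the one-loop formula therefore overestimates the free energy by an amount of exact order $z^{-2}$.

As a check, the bracket tends to $-1/32$ for $T\to0$. This is the large $z$ form of Oguchi's correction $-\frac18\big(1-\int_q\sqrt{1-\gamma^2}\big)^2$ to the linear spin wave energy \cite{Oguchi}.

\section{Conclusion}

We have proved that the expansion of the spin $1/2$ HAFM around its N\'eel saddle point is asymptotic to all orders in $1/d$ at finite temperature, although the ordered phase is gapless. Every coefficient is determined by a finite calculation on small clusters.

The one-loop free energy with exact single occupancy is correct through order $1/z$, and Eq.~(\ref{twoloop}) gives its leading error. The error in the equation of state is proportional to the molecular field. For this reason the same expansion locates the N\'eel temperature from both sides, to within any power of $1/d$.

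The constants $C_K$ and $d_K$ have not been estimated, so the theorem gives no numerical error bar for $d=3$. We do not claim that the series converges. Nor do we determine the critical behaviour inside the remaining temperature window, whose width is smaller than every power of $1/d$.

\end{document}
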